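\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}

\title{\bf A quantitative Duffin--Schaeffer theorem for multiplicative Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For arbitrary $\psi:\N\to[0,1/2]$, Fr\"uhwirth and Hauke determined when almost every $\alpha\in\R^k$ admits infinitely many $q$ such that $\prod_{i=1}^k|q\alpha_i-a_i|\le\psi(q)$ for some $a_1,\dots,a_k$ coprime to $q$. They asked for an asymptotic formula for the number of solutions. We prove that for every $k\geq1$, every $\psi:\N\to[0,\infty)$ and almost every $\alpha$, the number of such $q\le Q$ is
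\[\Psi(Q)+O\big(\Psi(Q)^{1/2+\eps}+1\big),\]
where $\Psi(Q)$ is its mean value. The exponent $1/2$ is best possible. The formula remains true when the hyperbolic regions are replaced by arbitrary downward closed sets, whose shape and size may vary freely with $q$. The main step is to extend the variance bound of Koukoulopoulos, Maynard and Yang to overlapping intervals.
\end{abstract}

\section{Introduction and main results}

\subsection{Counting approximations by reduced fractions}

For $q\in\N$ and $\alpha\in\R$, let $\|q\alpha\|'$ be the distance from $q\alpha$ to the nearest integer coprime to $q$, and put $\rho_q:=\varphi(q)/q$. Duffin and Schaeffer \cite{DS} conjectured that, whenever $\sum_q\rho_q\psi(q)=\infty$, almost every $\alpha$ satisfies $\|q\alpha\|'\le\psi(q)$ for infinitely many $q$. This was proved by Koukoulopoulos and Maynard \cite{KM}. For $\psi\le1/2$, Aistleitner, Borda and Hauke \cite{ABH} then showed that the number of solutions $q\le Q$ is almost surely asymptotic to its mean. Their error term was improved in \cite{HVW}, and almost square-root cancellation follows from the next result (see \cite{Vaz} for a second proof).

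\begin{thm*}[Koukoulopoulos--Maynard--Yang {\cite[Theorem 2]{KMY}}]
Let $\cQ\subset\N$ be finite, $\psi:\cQ\to[0,1/2]$ and $\Psi=\sum_{q\in\cQ}2\rho_q\psi(q)$. For every $\eps>0$,
\[\int_0^1\big(\#\{q\in\cQ:\|q\alpha\|'\le\psi(q)\}-\Psi\big)^2\,\mathrm{d}\alpha\le\Psi+O_\eps(\Psi^{1+\eps}).\]
\end{thm*}

The hypothesis $\psi\le1/2$ prevents the intervals around the fractions with a given denominator from overlapping.

\subsection{The counting problem in higher dimensions}

In multiplicative approximation with coprime numerators, one studies the sets
\begin{equation}\label{mult}
A_q:=\Big\{\alpha\in[0,1]^k:\prod_{i=1}^k\|q\alpha_i\|'\le\psi(q)\Big\}.
\end{equation}
The following theorem settled a conjecture of Beresnevich, Haynes and Velani \cite{BHV}, in a corrected form.

\begin{thm*}[Fr\"uhwirth--Hauke \cite{FH}]
Let $k\ge1$ and $\psi:\N\to[0,1/2]$. Then $\limsup_{q\to\infty}A_q$ has measure $0$ or $1$ according as
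\[\sum_{q\in\N}\rho_q^k\,\psi(q)\log\Big(\frac{1}{\rho_q\psi(q)}\Big)^{k-1}\]
converges or diverges.
\end{thm*}

Fr\"uhwirth and Hauke asked for an asymptotic formula when $k\ge2$. As they point out, their proof gives up a constant proportion of the measure of $A_q$ in several places. We answer their question, with the error term of Koukoulopoulos, Maynard and Yang and with no restriction on $\psi$. Write
\[N(Q,\alpha):=\#\{q\le Q:\alpha\in A_q\},\qquad\Psi(Q):=\sum_{q\le Q}\lambda_k(A_q).\]

\begin{thm}\label{thm_mult}
Let $k\ge1$, let $\psi:\N\to[0,\infty)$ be arbitrary, and define $A_q$ by \eqref{mult}. For every $\eps>0$ and almost every $\alpha\in[0,1]^k$,
\begin{equation}\label{asymp}
N(Q,\alpha)=\Psi(Q)+O\big(\Psi(Q)^{1/2+\eps}+1\big),
\end{equation}
with an implied constant independent of $Q$. With $\chi(q):=\min\{1,\rho_q^k\psi(q)\}$, we have
\[\lambda_k(A_q)\asymp_k\chi(q)\log(e/\chi(q))^{k-1}.\]
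If $\chi(q)\to0$ and $\Psi(Q)\to\infty$, then for almost every $\alpha$,
\[N(Q,\alpha)\sim\frac{2^k}{(k-1)!}\sum_{q\le Q}\chi(q)\log\Big(\frac1{\chi(q)}\Big)^{k-1}.\]
\end{thm}

For $\psi\le1/2$ we have $\log(e/\chi(q))\asymp_k\log(1/(\rho_q\psi(q)))$, so Theorem \ref{thm_mult} contains the theorem of Fr\"uhwirth and Hauke. For every $k$, formula \eqref{asymp} is false with $\eps=0$; see Section \ref{sec_cor}.

The hyperbolic shape turns out to be irrelevant. Call $U\subseteq[0,\infty)^k$ \emph{downward closed} if $x\in U$ and $0\le y_i\le x_i$ for all $i$ imply $y\in U$. Gallagher \cite{Gal} proved a Khintchine-type theorem for such sets under a monotonicity assumption. We need no assumption of monotonicity, convexity or size.

\begin{thm}\label{thm_gen}
Let $k\geq1$, let $(U_q)_{q\in\N}$ be any sequence of downward closed Borel subsets of $[0,\infty)^k$, and put
\begin{equation}\label{gen}
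A_q:=\big\{\alpha\in[0,1]^k:(\|q\alpha_1\|',\dots,\|q\alpha_k\|')\in U_q\big\}.
\end{equation}
Then \eqref{asymp} holds for every $\eps>0$ and almost every $\alpha$. Moreover,
\[\lambda_k(A_q)\asymp_k\lambda_k\big(2\rho_qU_q\cap[0,1]^k\big).\]
\end{thm}

The proof has two parts. The first reduces the variance of $N(Q,\alpha)$ to dimension one without discarding any part of $A_q$. It develops the slicing and the step-function decomposition used in \cite{FH}.

The resulting one-dimensional approximation functions are unbounded, even if we start from \eqref{mult} with $\psi\le1/2$. We cannot truncate them, since the points with some $\|q\alpha_i\|'>1/2$ may carry most of the measure of $A_q$. The second and longer part therefore extends the variance bound of \cite{KMY} to arbitrary $\psi$. Once the intervals overlap, their union depends on the gaps between reduced residues, and hence on correlations of all orders. We show that two such unions are almost independent unless the ratio of their denominators has small height. For denominators that are close in this sense, we construct a common majorant of the Fourier coefficients and apply a bound for multiplicative energy.

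\subsection{Applications and related work}

Taking the $U_q$ to be boxes gives a formula for weighted simultaneous approximation. The case of equal functions with $k\geq2$ is due to O'Reilly \cite{OR}, who quantified the theorem of Pollington and Vaughan \cite{PV}.

\begin{cor}\label{cor_box}
Let $\psi_1,\dots,\psi_k:\N\to[0,1/2]$ and $\Psi(Q)=\sum_{q\le Q}(2\rho_q)^k\psi_1(q)\cdots\psi_k(q)$. For every $\eps>0$ and almost every $\alpha$,
\[\#\{q\le Q:\|q\alpha_i\|'\le\psi_i(q)\text{ for all }i\}=\Psi(Q)+O\big(\Psi(Q)^{1/2+\eps}+1\big).\]
\end{cor}

There is also a version for systems of linear forms, where the qualitative theory for cubes is due to Ram\'irez \cite{Ram}. For $\mathbf q\in\Z^d\setminus\{0\}$ and $\mathbf x\in\R^d$, let $\|\mathbf q\cdot\mathbf x\|'$ be the distance from $\mathbf q\cdot\mathbf x$ to the nearest integer coprime to $\gcd(\mathbf q)$.

\begin{cor}\label{cor_forms}
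Let $\mathbf q_1,\mathbf q_2,\ldots\in\Z^d\setminus\{0\}$ be distinct up to sign, and let $U_1,U_2,\ldots\subseteq[0,\infty)^k$ be downward closed Borel sets. Then \eqref{asymp} holds almost everywhere for the sets
\[A_j:=\big\{(\mathbf x_1,\dots,\mathbf x_k)\in[0,1]^{dk}:(\|\mathbf q_j\cdot\mathbf x_i\|')_{i\le k}\in U_j\big\},\]
with $\Psi(Q)=\sum_{j\le Q}\lambda_{dk}(A_j)$.
\end{cor}

Sections of downward closed sets are downward closed. Hence Theorem \ref{thm_gen} also applies on every fibre obtained by fixing fewer than $k$ coordinates of $\alpha$. The main term is then the sum of the measures of the sections.

For unrestricted numerators and monotonic $\psi$, counting results can be found in \cite{WY,CT}. Hauke-Treuer and Ram\'irez \cite{HR} recently removed monotonicity from Gallagher's multiplicative theorem, and Tan and Zhou \cite{TZ} extended this to inhomogeneous approximation. Both results are zero--one laws. By \cite[Theorem 2]{HR}, even the zero--one criterion contained in Theorem \ref{thm_gen} fails if coprimality is dropped.

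\subsection{Open questions}

We do not prove that the factor $\Psi(Q)^\eps$ in \eqref{asymp} can be replaced by a power of $\log\Psi(Q)$, as it can in Schmidt's quantitative form of Khintchine's theorem (see \cite[Chapter 4]{Har}). Our treatment of overlapping intervals takes absolute values of Fourier coefficients, and such an improvement would seem to require cancellation between them.

\subsection{Notation}

We write $\lambda_k$ for $k$-dimensional Lebesgue measure, $\mu$ for the M\"obius function and $\omega(d)$ for the number of distinct prime factors of $d$. The letter $p$ denotes a prime. For $\xi=a/m$ in lowest terms with $m\geq1$, we put $m(\xi):=m$ and call $H(\xi):=|a|m$ the \emph{height}. Note that $H(\xi\xi')\le H(\xi)H(\xi')$. Expressions such as $x\log(1/x)^{k-1}$ are $0$ at $x=0$. The symbols $O,\ll,\asymp$ have their usual meaning.

\section{Proof of the main results}

\subsection{The main term and the convergent case}

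The second moment bound in the next lemma is classical (compare \cite{MV}). The comparison of measures follows the argument of Tan and Zhou \cite[Lemma 2.1]{TZ}.

\begin{lem}\label{lem_meas}
Let $y\ge0$, $\theta=2\rho_qy$ and $M(\alpha)=\#\{a\in\Z:(a,q)=1,\ |q\alpha-a|\le y\}$. Then
\begin{equation}\label{onedim}
\int_0^1M=\theta,\qquad\int_0^1M^2\le\theta+\theta^2,\qquad\frac{\theta}{1+\theta}\le\lambda_1\big(\|q\alpha\|'\le y\big)\le\min\{1,\theta\}.
\end{equation}
For $A_q$ as in \eqref{gen} and $0<\delta\le1$,
\begin{equation}\label{compare}
(1+\delta)^{-k}\lambda_k\big(2\rho_qU_q\cap[0,\delta]^k\big)\le\lambda_k(A_q)\le\lambda_k\big(2\rho_qU_q\cap[0,1]^k\big).
\end{equation}
\end{lem}

\begin{proof}
The mean of $M$ is clear. The integers $a$ with $(a(a+b),q)=1$ have density
\[\sigma_b=\prod_{p\mid q}\Big(1-\frac2p+\frac{\one_{p\mid b}}p\Big).\]
Expanding the product with non-negative coefficients gives $\sum_{1\le b\le T}\sigma_b\le T\rho_q^2$. Hence $\int M(M-1)=2\int_0^{2y}\sum_{1\le b\le T}\sigma_b\,\mathrm dT\le\theta^2$. The rest of \eqref{onedim} follows from the inequalities of Cauchy--Schwarz and Markov.

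Thus the independent variables $2\rho_q\|q\alpha_i\|'$ have a continuous distribution function lying between $\min\{\theta,\delta\}/(1+\delta)$ and $\min\{\theta,1\}$. Every section of $2\rho_qU_q$ parallel to an axis is empty or an interval starting at $0$. Comparing the measures one coordinate at a time gives \eqref{compare}.
\end{proof}

The choice $\delta=1$ gives the measure estimate in Theorem \ref{thm_gen}. For the sets \eqref{mult}, we have $2\rho_qU_q=\{x:x_1\cdots x_k\le s\}$ with $s=2^k\rho_q^k\psi(q)$. If $s\le\delta^k$, this set meets $[0,\delta]^k$ in measure $s\sum_{j<k}\log(\delta^k/s)^j/j!$. Taking $\delta=1$ gives the measure estimate in Theorem \ref{thm_mult}, while taking $\delta$ small gives
\[\lambda_k(A_q)=\Big(\frac{2^k}{(k-1)!}+o(1)\Big)\chi(q)\log(1/\chi(q))^{k-1}\qquad\text{as }\chi(q)\to0.\]
It therefore remains to prove \eqref{asymp} for the sets \eqref{gen}. If $\Psi(Q)$ is bounded, this is the Borel--Cantelli lemma.

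\subsection{The divergent case}
\subsubsection{Proof of Theorems \ref{thm_mult} and \ref{thm_gen} assuming a variance estimate}\label{sec_deduce}

\begin{proposition}\label{prop_var}
Let $A_q$ be as in \eqref{gen}, let $\cQ\subset\N$ be finite and put $\Psi=\sum_{q\in\cQ}\lambda_k(A_q)$. For $0<\eps<1$,
\[\Var\Big(\sum_{q\in\cQ}\one_{A_q}\Big)\ll_{k,\eps}\Psi(2+\Psi)^\eps.\]
\end{proposition}

We use \cite[Lemma 1.5]{Har} in the following form. Suppose that $\phi_q\ge\lambda_k(A_q)$, that $\Phi(Q)=\sum_{q\le Q}\phi_q\to\infty$, and that $\Var(\sum_{q\in I}\one_{A_q})\ll\sum_{q\in I}\phi_q$ uniformly for finite intervals $I$. Then $N(Q,\alpha)-\Psi(Q)\ll\Phi(Q)^{1/2}\log^2\Phi(Q)$ as $Q\to\infty$, for almost every $\alpha$.

Take $\phi_q=\lambda_k(A_q)(2+\Psi(q))^\eps$. If $s=\sum_{q\in I}\lambda_k(A_q)$, then
\[\sum_{q\in I}\phi_q\ge\int_0^s(2+x)^\eps\,\mathrm dx\gg s(2+s)^\eps.\]
So Proposition \ref{prop_var} verifies the hypothesis. As $\Phi(Q)\le(2+\Psi(Q))^{1+\eps}$, we obtain \eqref{asymp}. \qed

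\subsubsection{Reduction of the variance estimate to dimension one}

Assume Proposition \ref{prop_var} for $k=1$. Let $N_j$ be the conditional expectation of $\sum_{q\in\cQ}\one_{A_q}$ given $\alpha_1,\dots,\alpha_j$, so that $N_0=\Psi$. We prove by induction on $j$ that $\Var(N_j)\ll_{j,\eps}\Psi(2+\Psi)^\eps$.

Fix $\alpha_1,\dots,\alpha_{j-1}$. Since the $U_q$ are downward closed, $N_j=\sum_qf_q(\|q\alpha_j\|')$ with non-increasing functions $f_q:[0,\infty)\to[0,1]$. Let $\zeta=(\zeta_q)_{q\in\cQ}$ be independent and uniform on $[0,1]$, and put
\[\psi_\zeta(q):=\sup\{y\in[0,q]:f_q(y)>\zeta_q\},\qquad S_\zeta(\alpha_j):=\#\{q\in\cQ:\|q\alpha_j\|'\le\psi_\zeta(q)\},\]
where $\sup\emptyset=0$. Then $N_j=\E_\zeta S_\zeta$ for almost every $\alpha_j$. Let $\Psi_\zeta=\int_0^1S_\zeta$. Jensen's inequality and the case $k=1$ give
\[\Var(N_j\mid\alpha_1,\dots,\alpha_{j-1})\le\E_\zeta\Var(S_\zeta)\ll_\eps\E_\zeta\big(\Psi_\zeta+\Psi_\zeta^{1+\eps}\big).\]
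The variable $\Psi_\zeta$ has mean $N_{j-1}$ and is a sum of independent variables with values in $[0,1]$. Hence $\E_\zeta\Psi_\zeta^2\le N_{j-1}^2+N_{j-1}$. Now average over $\alpha_1,\dots,\alpha_{j-1}$ as well. Then $\E\Psi_\zeta=\Psi$, and the induction hypothesis gives $\E\Psi_\zeta^2\ll_{j,\eps}\Psi(2+\Psi)$. By H\"older's inequality,
\[\E\Psi_\zeta^{1+\eps}\le(\E\Psi_\zeta)^{1-\eps}(\E\Psi_\zeta^2)^\eps\ll_{j,\eps}\Psi(2+\Psi)^\eps.\]
Since $\Var(N_j)=\Var(N_{j-1})+\E\Var(N_j\mid\alpha_1,\dots,\alpha_{j-1})$, the induction is complete. \qed

\subsection{The variance estimate in dimension one}

Up to null sets, we now have $A_q=\{\alpha\in[0,1]:\|q\alpha\|'\le\psi(q)\}$ for some $\psi:\cQ\to[0,\infty)$. Put
\[\theta_q:=2\rho_q\psi(q),\qquad Z:=2+\Psi,\qquad L:=\log Z,\qquad V(\cR):=\Var\Big(\sum_{q\in\cR}\one_{A_q}\Big).\]
We have to show that $V(\cQ)\ll_\eps\Psi Z^\eps$. As $V^{1/2}$ is subadditive on disjoint sets, we may treat parts of $\cQ$ separately. The theorem of Koukoulopoulos, Maynard and Yang handles the $q$ with $\psi(q)\le1/2$. \emph{From now on, all denominators satisfy $\psi(q)>1/2$.} Implied constants are absolute unless indicated otherwise.

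\subsubsection{A probabilistic description}

Let $R_q(x)$ be the distance from $x\in\R$ to the nearest integer coprime to $q$. Put $h_q:=\one_{R_q\le\psi(q)}$, so that $\one_{A_q}(\alpha)=h_q(q\alpha)$. We take $x$ uniformly distributed over a sufficiently divisible integer period. Write $x=u+t$ with $u\in\Z$ and $0\le t<1$. Then $t$ and the residues $u_p:=u\bmod p$ are independent and uniform. Call
\[W:=\{j\in\Z:|j-t|\le\psi(q)\}\]
the \emph{window}, and say that a prime $p\mid q$ \emph{kills} $j$ if $u_p\equiv-j\pmod p$. Then $h_q(x)=1$ exactly when some element of $W$ survives all $p\mid q$.

For $q\ne r$, put $q'=q/(q,r)$, $r'=r/(q,r)$ and $n:=q'r'=H(q/r)>1$. Call a prime \emph{common} if it divides $(q,r)$ but not $n$. We have
\[\lambda_1(A_q\cap A_r)=\E\,h_q(q'x)h_r(r'x).\]
When dealing with such a pair, we write $q'x=u+t$ and $r'x=v+t'$, with windows $W$ and $W'$, and put $c:=r'u-q'v=q't'-r't$. The value of $x\bmod1$ determines $t$, $t'$ and $c$. Given this value, the pairs $(u_p,v_p)$ are independent, and each is uniform on the line
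\begin{equation}\label{line}
r'u_p-q'v_p\equiv c\pmod p.
\end{equation}

The \emph{offset} of $(j,j')\in W\times W'$ is the integer $b=c+r'j-q'j'=r'(j-t)-q'(j'-t')$. The following computation is that of \cite{PV}. Unfolding the integral over $x\bmod1$ shows that the expected number of pairs with offset $b$ is $w(b)$, the length of the intersection of two intervals with radii $\psi(q)/q'$ and $\psi(r)/r'$ whose centres are $|b|/n$ apart. The function $w$ is even and non-increasing in $|b|$. With $D:=\max\{r'\psi(q),q'\psi(r)\}$, we have
\begin{equation}\label{w}
\int_\R w=4\psi(q)\psi(r),\qquad w(0)=\frac{2\psi(q)\psi(r)}D,\qquad w(b)=0\ \text{ for }|b|>2D.
\end{equation}
By \eqref{line}, given $x\bmod1$, both members of a pair with offset $b$ survive with probability
\begin{equation}\label{sigma}
\sigma(b)=\rho_q\rho_r\,\frac n{\varphi(n)}\,\one_{(b,n)=1}\prod_{p\text{ common}}\frac{1-2/p+\one_{p\mid b}/p}{(1-1/p)^2}.
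\end{equation}
The factor $\one_{(b,n)=1}$ comes from the primes dividing $n$, and it vanishes at $b=0$. The product can be expanded as $\sum_{d\mid b}\gamma(d)$, where $\gamma\ge0$ is supported on squarefree products of common primes and
\[\sum_d\gamma(d)/d=1,\qquad\sum_d\gamma(d)d^{-1/4}\ll1.\]

\subsubsection{Very small and very large sets}

\begin{lem}\label{lem_small}
If $\theta_q<Z^{-5}$ for all $q\in\cR$, then $V(\cR)\ll\Psi$.
\end{lem}

\begin{proof}
Let $M_q\ge\one_{A_q}$ be the function of Lemma \ref{lem_meas} with $y=\psi(q)$. Put $\Theta=\sum_{q\in\cR}\theta_q\le2\Psi$. At most $T\varphi(n)/n+2^{\omega(n)}$ positive integers up to $T$ are coprime to $n$, so
\[\sum_{|b|\le T}\sigma(b)\le2\rho_q\rho_r\sum_{d\le T}\gamma(d)\Big(\frac Td+\frac{2^{\omega(n)}n}{\varphi(n)}\Big)\le\rho_q\rho_r\big(2T+O(n^{1/8}T^{1/4})\big).\]
Integrate this over the level sets of $w$, and use \eqref{w} and $D\ge\sqrt n/2$. For $q\neq r$ we get
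\[\int_0^1M_qM_r=\sum_bw(b)\sigma(b)\le\theta_q\theta_r\big(1+O(n^{1/8}D^{-3/4})\big)\le\theta_q\theta_r\big(1+O(n^{-1/4})\big).\]
For fixed $q$, there are $O(Z^5)$ values of $r$ with $n\le Z^4$. Thus $\sum_{r\in\cR}\theta_rn^{-1/4}\ll1+\Theta/Z\ll1$. With \eqref{onedim}, this gives $\int(\sum_{q\in\cR}M_q)^2\le\Theta^2+O(\Theta)$. Also $\sum_{q\in\cR}\lambda_1(A_q)\ge(1-Z^{-5})\Theta$. Therefore $V(\cR)\ll\Theta+Z^{-5}\Theta^2\ll\Psi$.
\end{proof}

The next lemma is a tail bound for gaps between reduced residues. Similar concentration arguments for random sieves appear in \cite{BFT}.

\begin{lem}\label{lem_tail}
There is an absolute constant $B\ge1$ such that $1-\lambda_1(A_q)\ll\exp(-\theta_q^{1/B})$.
\end{lem}

\begin{proof}
We may assume that $\theta_q$ is large. Fix $t$, and take $T=\lfloor2\psi(q)\rfloor$ consecutive integers in $W$. Put $y=T^{\delta}$, where $\delta>0$ is a small absolute constant, and fix the $u_p$ with $p\le y$. By the fundamental lemma of the sieve \cite[Theorem 2.5]{HRi}, at least $\frac12T\prod_{p\mid q,\,p\le y}(1-1/p)$ of our integers survive these primes, whatever the residues are.

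Let $S$ be the number that survive all primes up to $T$. Then $\E S\ge T\rho/2$, where
\[\rho:=\prod_{p\mid q,\ p\le T}(1-1/p)\gg1/\log T.\]
Changing one $u_p$ with $y<p\le T$ changes $S$ by at most $2T/p$. The bounded differences inequality \cite{McD} yields
\[\Prob(S\le T\rho/4)\le\exp\Big(-\frac{2(T\rho/4)^2}{\sum_{p>y}(2T/p)^2}\Big)\ll\exp(-T^{\delta/2}).\]
A prime $p\mid q$ with $p>T$ reduces $s$ survivors to $s'\in\{s-1,s\}$, and $s'=s-1$ has probability $s/p$. For $0\le a\le1$ and $s\geq1$, it follows that
\[\E(1-a)^{s'}=(1-a)^s+\frac{sa}p(1-a)^{s-1}\le\Big(1-a\Big(1-\frac1p\Big)\Big)^s.\]
The resulting inequality is trivial for $s=0$. Iterate it backwards, starting from $a=1$. This shows that the primes above $T$ kill all $S$ survivors with probability at most $(1-\rho_q/\rho)^S$. For $S>T\rho/4$, this is at most $\exp(-T\rho_q/4)$. Since $T\ge T\rho_q\ge\theta_q/2$, the lemma follows.
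\end{proof}

By \eqref{onedim}, at most $2Z^5\Psi$ denominators have $\theta_q\ge Z^{-5}$. As $V(\cR)\le\Psi\,\#\cR$ trivially, we may assume that $Z$ is as large as we wish in terms of $\eps$. At most $2\Psi$ denominators have $\theta_q>L^B$, and by Lemma \ref{lem_tail} the variance of their sum is $O(\Psi^2/Z)=O(\Psi)$. We are left with the denominators satisfying
\begin{equation}\label{range}
\psi(q)>1/2,\qquad Z^{-5}\le\theta_q\le L^B.
\end{equation}

\subsubsection{The Fourier coefficients}

For $q\in\N$ and squarefree $d$, let $q^{(d)}$ be the product of the primes dividing $q$ but not $d$. For a function $f$ on $[0,\infty)$, define
\[\Delta_d^qf(x):=\sum_{e\mid d}\mu(e)f\big(R_{q^{(d)}e}(x)\big).\]
This measures the joint effect of the primes dividing $d$. We bound its support by a branching argument of the kind used by Erd\H os and Lov\'asz \cite{EL} for hypergraphs.

\begin{lem}\label{lem_piv}
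Let $\Omega_d$ be the event that $\Delta_d^qf(x)\ne0$ for some $f$. Conditionally on $t$ and on all $u_p$ with $p\nmid d$, it has probability at most $2^{\omega(d)}\omega(d)!/d$.
\end{lem}

\begin{proof}
Take any sequence $j_1,j_2,\dots$ of distinct integers and any set $P$ of $s$ primes. Given $(u_p)_{p\in P}$ and $T\subseteq P$, let $\iota(T)$ be the first term $j$ with $u_p\not\equiv-j\pmod p$ for all $p\in T$. Put $\iota(T)=\infty$ if there is none. We claim that there are at most $2^ss!$ vectors $(u_p)_{p\in P}$ for which
\begin{equation}\label{alt}
\sum_{T\subseteq P}(-1)^{|T|}F(\iota(T))\ne0\quad\text{for some function }F.
\end{equation}
The lemma follows on listing the $j$ with $(u+j,q^{(d)})=1$ by increasing $|j-t|$.

We use induction on $s$. The claim is trivial if $s=0$ or if the sequence is empty. Otherwise, subtract a constant from $F$ so that $F(j_1)=0$. Then only those $T$ contribute which meet $P_1:=\{p\in P:u_p\equiv-j_1\pmod p\}$. By inclusion--exclusion, the sum in \eqref{alt} equals
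\[-\sum_{\emptyset\ne A\subseteq P_1}\ \sum_{T\subseteq P\setminus A}(-1)^{|T|}F(\iota(A\cup T)).\]
If this is non-zero, then so is the inner sum for some $A$. The choice of $A$ determines $u_p$ for $p\in A$. The inner sum has the form \eqref{alt} for the set $P\setminus A$ and the subsequence of terms incongruent to $j_1$ modulo every $p\in A$. This subsequence depends only on $A$. So the number of vectors is at most $\sum_{a=1}^s\binom sa2^{s-a}(s-a)!\le2^ss!$.
\end{proof}

For $\xi\in\Q$, put $\widehat h_q(\xi)=\E\,h_q(x)e^{-2\pi i\xi x}$. This vanishes unless $m(\xi)$ is a squarefree divisor of $q$. Let $\cS_q$ be the measure on $\Q$ with mass $|\widehat h_q(\xi)|^2$ at $\xi$; its total mass is at most $1$. Let $m_y(\xi)$ be the product of the primes $p\le y$ dividing $m(\xi)$.

\begin{lem}\label{lem_spec}
There is an absolute constant $C_0$ such that the following hold.
\begin{itemize}
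\item[(i)] $|\widehat h_q(\xi)|\le\rho_q/|\xi|$ for $\xi\neq0$, and $\cS_q(|\xi|>T)\le1/T$ for $T>0$.
\item[(ii)] $\cS_q(d\mid m(\xi))\le8^{\omega(d)}\omega(d)!/d$ for squarefree $d$.
\item[(iii)] $\cS_q(m_y(\xi)>y^{C_0L})\le2Z^{-24}$ for $y\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
The function $h_q$ has at most $2\varphi(q)$ jumps in a period of length $q$. This gives the first bound in (i), and also $\E|h_q(x+s)-h_q(x)|^2\le2s$ for $s\geq0$. The average of $|e^{2\pi i\xi s}-1|^2$ over $0\le s\le1/T$ is at least $1$ when $|\xi|>T$. So Parseval's identity gives the second bound.

In (ii) we may assume $d\mid q$. Let $f=\one_{[0,\psi(q)]}$. The terms of $\Delta_d^qf$ with $e\ne d$ have no frequency with $d\mid m(\xi)$, and the remaining term is $\pm h_q$. Hence $\cS_q(d\mid m(\xi))\le\E|\Delta_d^qf|^2\le4^{\omega(d)}\Prob(\Omega_d)$, and Lemma \ref{lem_piv} applies.

For (iii), let $\eta=24/(C_0\log y)$. If $C_0$ is large, Mertens' theorem gives $\sum_{p\le y}(p^\eta-1)/p\le1/16$. Since $m_y^\eta=\sum_{d\mid m_y}\prod_{p\mid d}(p^\eta-1)$, part (ii) shows that
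\[\int m_y^\eta\,\mathrm d\cS_q\le\sum_{s\ge0}\Big(8\sum_{p\le y}\frac{p^\eta-1}p\Big)^s\le2.\]
Now apply Markov's inequality.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop_var} assuming a covariance estimate}

Fix a large integer $\ell$, and assume that $Z$ is large in terms of $\ell$. Put
\[X:=\exp(\ell^{-2}L\log L),\qquad Y:=\exp(C_1L\log L),\]
where $C_1\ge1$ is a sufficiently large absolute constant. Define
\[C(q,r):=\lambda_1(A_q\cap A_r)-\lambda_1(A_q)\lambda_1(A_r),\qquad
\mathbf M(q,r):=\one_{H(q/r)\le X}\sum_{\substack{\xi,\xi'>0,\ q\xi=r\xi'\\H(\xi),H(\xi')\le Y}}|\widehat h_q(\xi)\widehat h_r(\xi')|.\]

\begin{proposition}\label{prop_cov}
For distinct $q,r$ satisfying \eqref{range}, we have $|C(q,r)|\le2\mathbf M(q,r)+O(Z^{-12})$.
\end{proposition}

We prove this in Section \ref{sec_cov}. To sum the right-hand side, we use the fact that rationals of small height have small multiplicative energy. Estimates of this type go back to Bourgain, Konyagin and Shparlinski \cite{BKS}.

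\begin{lem}\label{lem_energy}
Let $f\ge0$ be supported on the positive rationals of height at most $Y$, and put $\Gamma_f(\varrho):=\sum_{v/w=\varrho}f(v)f(w)$ for $\varrho>0$. Then
\[\sum_{H(\varrho)\le X}\Gamma_f(\varrho)^2\le Z^{O(1/\ell)}\|f\|_2^4.\]
\end{lem}

\begin{proof}
Let $\tau$ be the maximum over $m\le Y$ of the number of divisors $d\le X$ of $m$. This number is at most $X^\eta\prod_{p\mid m}(1-p^{-\eta})^{-1}$, where we take $\eta=\ell/\log L$. Here $X^\eta=Z^{1/\ell}$, and the primes $p\le\sqrt L$ contribute $Z^{o(1)}$. There are at most $2C_1L$ other primes, and each has $p^{-\eta}\le e^{-\ell/2}$. Thus $\tau\le Z^{O(1/\ell)}$.

For positive rationals, write $s\preceq v$ if the numerator and denominator of $s$ divide those of $v$, respectively. Put $g(s)^2=\sum_{v\succeq s}f(v)^2$. Then $\sum_{H(s)\le X}g(s)^2\le\tau\|f\|_2^2$.

Suppose $v/w=\varrho$. Let $\kappa$ be the positive rational whose valuation at each prime is the median of the valuations of $1$, $v$ and $w$. Then $s=v/\kappa$ satisfies $s\preceq\varrho$, $s\preceq v$ and $s/\varrho\preceq w$. By Cauchy--Schwarz,
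\[\Gamma_f(\varrho)\le\sum_{s\preceq\varrho}g(s)g(s/\varrho).\]
If $H(\varrho)\le X$, this sum has at most $\tau$ terms, and $s$ and $s/\varrho$ have height at most $X$. A second application of Cauchy--Schwarz gives
\[\sum_{H(\varrho)\le X}\Gamma_f(\varrho)^2\le\tau\Big(\sum_{H(s)\le X}g(s)^2\Big)^2\le\tau^3\|f\|_2^4.\qedhere\]
\end{proof}

Split the denominators satisfying \eqref{range} into $O(L)$ classes $\cR$, on each of which $\Lambda<\lambda_1(A_q)\le2\Lambda$ for some $\Lambda$. Fix one class.

\begin{lem}\label{lem_major}
Let $q_0\in\cR$ and $\mathcal B:=\{q\in\cR:H(q/q_0)\le X^\ell\}$. There is a function $G$ on $\Q$ such that $|\widehat h_q|\le G$ for all $q\in\mathcal B$, and $\|G\|_2^2\le\Lambda Z^{O(1/\ell)}$.
\end{lem}

\begin{proof}
Choose $s\asymp L/\ell$ such that $\omega(d)\le s$ for all $d\le X^\ell$. Let $q_1$ maximise $\psi$ on $\mathcal B$. The values of $\psi$ on $\mathcal B$ cut $[0,\psi(q_1)]$ into at most $2Z^6$ consecutive intervals. Let $\mathcal I$ be the family of their unions over dyadic blocks of indices. Every $[0,\psi(q)]$ with $q\in\mathcal B$ is a disjoint union of $O(L)$ members of $\mathcal I$, and every point lies in $O(L)$ members.

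For $q\in\mathcal B$, let $d_q\le X^\ell$ be the product of the primes dividing exactly one of $q$ and $q_0$. M\"obius inversion over the subsets of these primes gives
\[f(R_q)=\sum_{d\mid d_q}\pm\Delta_d^{q_0}f.\]
So $h_q$ is a signed sum of $O(2^sL)$ functions $\Delta_d^{q_0}\one_I$, with distinct pairs $(d,I)$. By Cauchy--Schwarz we may take
\[G(\xi)^2:=C2^sL\sum_{d\le X^\ell}\mu^2(d)\sum_{I\in\mathcal I}\big|\widehat{\Delta_d^{q_0}\one_I}(\xi)\big|^2\]
with an absolute constant $C$.

Pointwise, $\sum_I|\Delta_d^{q_0}\one_I|^2\ll4^sL$. This sum vanishes unless $\Omega_d$ occurs and $R_{q_0^{(d)}}\le\psi(q_1)$. The latter event does not involve the $u_p$ with $p\mid d$. At most $2s$ primes divide $q_1$ but not $q_0^{(d)}$, so by \eqref{onedim} its probability is at most $4^s\min\{1,\theta_{q_1}\}\le4^{s+1}\Lambda$. Parseval's identity and Lemma \ref{lem_piv} now give
\[\|G\|_2^2\le e^{O(s)}L^2\Lambda\sum_{d\le X^\ell}\frac{\mu^2(d)\,\omega(d)!}d
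\le e^{O(s)}L^2\Lambda\,X^{\ell\eta}\prod_p\Big(1+\frac s{p^{1+\eta}}\Big),\]
where we used $\omega(d)!\le s^{\omega(d)}$ and take $\eta=1/\log s$. We have $X^{\ell\eta}=e^{O(s)}$, $(1+s)^{\pi(s)}=e^{O(s)}$ and $\sum_{p>s}p^{-1-\eta}\ll1$. Hence $\|G\|_2^2\le e^{O(s)}\Lambda$, as required.
\end{proof}

Regard $\mathbf M$ as a symmetric matrix indexed by $\cR$, and let $\mathbf M_{\mathcal B}$ be its restriction to $\mathcal B$. Restrict $G$ to the positive rationals of height at most $Y$. A vector $a\ge0$ on $\mathcal B$ can be viewed as a function of $q/q_0$, which has height at most $X^\ell\le Y$. By Lemmas \ref{lem_energy} and \ref{lem_major},
\[\langle a,\mathbf M_{\mathcal B}a\rangle\le\sum_{H(\varrho)\le X}\Gamma_a(\varrho)\Gamma_G(\varrho)\le\Lambda Z^{O(1/\ell)}\|a\|_2^2.\]
As the entries are non-negative, the operator norm satisfies $\|\mathbf M_{\mathcal B}\|\le\Lambda Z^{O(1/\ell)}$.

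A closed walk of length $2\ell$ that starts at $q_0$ and follows non-zero entries of $\mathbf M$ stays in $\mathcal B$. Therefore
\[\|\mathbf M\|^{2\ell}\le\operatorname{tr}\mathbf M^{2\ell}\le2Z^6\max_{q_0}\|\mathbf M_{\mathcal B}\|^{2\ell},\]
and so $\|\mathbf M\|\le\Lambda Z^{O(1/\ell)}$. Since $\Lambda\,\#\cR\le\Psi$ and $(\#\cR)^2\le4Z^{11}\Psi$, Proposition \ref{prop_cov} yields
\[V(\cR)\le\Psi+2\|\mathbf M\|\,\#\cR+O\big(Z^{-12}(\#\cR)^2\big)\le\Psi Z^{O(1/\ell)}.\]
Combining the classes costs a factor $O(L^2)$. Taking $\ell$ large in terms of $\eps$ proves Proposition \ref{prop_var}. \qed

\subsubsection{The covariance estimate}\label{sec_cov}

\begin{proof}[Proof of Proposition \ref{prop_cov}]
Call a quantity \emph{negligible} if it is $O(Z^{-12})$. By Parseval's identity,
\begin{equation}\label{parseval}
C(q,r)=\sum_{q'\xi=r'\xi'\ne0}\widehat h_q(\xi)\overline{\widehat h_r(\xi')}.
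\end{equation}
By Cauchy--Schwarz, the terms with $\xi$ in a set $\Xi$ have total absolute value at most $\cS_q(\Xi)^{1/2}$, and similarly for $\xi'$. A common prime divides $m(\xi)$ if and only if it divides $m(\xi')$.

To \emph{decouple} a prime $p$ means to replace $(u_p,v_p)$ by a uniform element of $(\Z/p\Z)^2$, independent of everything else. This averages $h_q$ over $u_p$ and $h_r$ over $v_p$. It therefore deletes from \eqref{parseval} exactly the terms with $p\mid m(\xi)m(\xi')$. It does not change the law of $(t,(u_p)_p)$ or that of $(t',(v_p)_p)$. Put
\[E:=\max\{n,\,1/\rho_q,\,1/\rho_r,\,\exp(L^4)\},\qquad z:=(Z\log E)^{30}.\]

\emph{Step 1: primes above $z$.} Let $p$ be common, and let $T_p$ be the sum of the terms in \eqref{parseval} for which $p$ is the largest common prime dividing $m(\xi)$. Decouple the common primes above $p$, and condition on everything except $(u_p,v_p)$. Then $T_p$ is the expectation of the conditional covariance of $h_q$ and $h_r$.

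As a function of $u_p$, either $h_q$ is constant, or it equals $1-\one_{u_p\equiv-j}$ for some $j\in W$ that survives all other primes. The same holds for $h_r$, with some $j'\in W'$. So the conditional covariance is $0$ or $\one_{p\mid b}/p-1/p^2$, where $b$ is the offset of $(j,j')$.

The probability that a given pair survives all primes other than $p$ is obtained from \eqref{sigma} by restricting the product to primes below $p$ and multiplying by $(1-1/p)^{-2}\le4$. Expand this product as before, and use $\sum_{b\ne0,\,pd\mid b}w(b)\le4\psi(q)\psi(r)/(pd)$. The expected number of such surviving pairs with $p\mid b$ is then at most $4\theta_q\theta_rn/(p\varphi(n))$. Hence
\[\sum_{p>z}|T_p|\ll\frac1z\Big(1+\theta_q\theta_r\frac n{\varphi(n)}\Big)\ll\frac{L^{2B}\log E}z,\]
which is negligible. By Lemma \ref{lem_spec}(ii), the terms in which a prime $p\mid n$ with $p>z$ divides $m(\xi)m(\xi')$ have total absolute value $O((z^{-1}\log E)^{1/2})$. This is negligible too. Thus we may decouple either the common primes above $z$, or all primes above $z$.

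\medskip
\emph{Step 2: the case $E>\exp(L^4)$.} Here $z^{C_0L}$ and $Z^{24}$ are at most $E^{1/10}$. By Step 1 and Lemma \ref{lem_spec}(i),(iii), we may restrict \eqref{parseval} to terms in which $m(\xi),m(\xi'),|\xi|,|\xi'|$ are all at most $E^{1/10}$. For such a term, $n=H(\xi'/\xi)\le E^{3/5}$. So no term remains if $E=n$. If $E=1/\rho_q$, then Lemma \ref{lem_spec}(i) gives
\[\cS_q\big(\xi\ne0,\ m(\xi)\le E^{1/10}\big)\le E^{-2}\sum_{m\le E^{1/10}}\sum_{a\ne0}\frac{m^2}{a^2}\ll E^{-1}.\]
The case $E=1/\rho_r$ is symmetric. In all three cases, $C(q,r)$ is negligible.

\medskip
\emph{Step 3: few points survive the large primes.} From now on $E=\exp(L^4)$. Then $z\le Z^{31}$, $|W|\le4\psi(q)\le E^2$, and all offsets have absolute value at most $E^3$. Put
\[K:=\lceil L^{B+5}\rceil,\qquad y_1:=K^8,\qquad\rho:=\prod_{p\mid q,\ p>E^2}(1-1/p)\ll\rho_qL^4.\]
Any $K$ elements of $W$ are distinct modulo each $p>E^2$. Since $1-K/p\le(1-1/p)^K$, they all survive these primes with probability at most $\rho^K$. As $|W|\rho\ll L^{B+4}$, the union bound $(|W|\rho)^K/K!$ is negligible. The same applies to $W'$. So, outside an event of negligible probability, at most $K$ elements of each window survive the primes above $z$.

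\medskip
\emph{Step 4: the case $n\le X$.} Decouple the common primes above $z$, and let $P$ be the set of common primes in $(y_1,z]$. Condition on $x\bmod1$ and on all $(u_p,v_p)$ with $p\notin P$. Let $J\subseteq W$ and $J'\subseteq W'$ be the sets that survive the primes outside $P$. Then $h_q$ is a function $F$ of $(u_p)_{p\in P}$, and $h_r$ is a function $F'$ of $(v_p)_{p\in P}$.

Let $\nu_p$ and $\pi_p$ be the uniform measures on the line \eqref{line} and on $(\Z/p\Z)^2$. For a product $d$ of distinct primes in $P$, put
\[I_d:=\int FF'\prod_{p\mid d}\mathrm d(\nu_p-\pi_p)\prod_{p\in P,\ p\nmid d}\mathrm d\pi_p.\]
By M\"obius inversion, for $d>1$ the expectation of $I_d$ is the sum of the remaining terms of \eqref{parseval} in which the $P$-part of $m(\xi)$ equals $d$. Expanding $F$ and $F'$ in characters of $\prod_{p\in P}\Z/p\Z$ and applying Cauchy--Schwarz shows that always $\sum_d|I_d|\le1$. In estimating these terms we may therefore assume, by Step 3, that $|J|,|J'|\le K$.

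Let $\Pi$ be the product of the offsets of all pairs in $J\times J'$. The primes dividing $n$ have not been decoupled, so each offset is coprime to $n$, and hence non-zero. Thus $\omega(|\Pi|)\le5K^2L^4\le K^3$.

The function $F$ does not distinguish between the values of $u_p$ outside $-J$, so we merge them into one value. We do the same for $v_p$ and $-J'$. The measure $\nu_p-\pi_p$ has zero marginals. After merging, its total variation is therefore at most four times its variation on $(-J)\times(-J')$. On that set, $\pi_p$ has mass at most $K^2/p^2$ and $\nu_p$ has mass at most $\one_{p\mid\Pi}K/p$. It follows that
\[\sum_{d>Z^{24}}|I_d|\le Z^{-12}\prod_{p>y_1}\Big(1+\frac{4K^2}{p^{3/2}}+\one_{p\mid\Pi}\frac{4K}{p^{1/2}}\Big)\ll Z^{-12}.\]

So we may restrict \eqref{parseval} to terms in which the common primes above $y_1$ contribute at most $Z^{24}$ to the denominators. By Lemma \ref{lem_spec}, we may further assume that $m_{y_1}(\xi)\le y_1^{C_0L}$ and $|\xi|\le Z^{24}$, and likewise for $\xi'$. Then $m(\xi),m(\xi')\le y_1^{C_0L}Z^{24}X$. Since $\log y_1\ll\log L$, both heights are at most $Y$ if $C_1$ is large. Positive and negative frequencies contribute equally in absolute value, so the proposition holds in this case.

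\medskip
\emph{Step 5: the case $n>X$.} We show that $C(q,r)$ is negligible. Assume $q'\ge r'$, so that $q'\ge\sqrt n$, and decouple all primes above $z$. Let $J,J'$ now be the subsets of $W,W'$ that survive these primes. Then $h_q=F_J((u_p)_{p\le z})$, where $F_J$ indicates that some element of $J$ survives the primes $p\le z$ dividing $q$. Similarly, $h_r=F'_{J'}((v_p)_{p\le z})$.

Given $t$, the integer $c$ is uniform on $q'$ consecutive values, and $t'=(c+r't)/q'$. Apart from endpoints, $[0,1)$ splits into at most three intervals of $t'$ on which $W'$ is constant. Each corresponds to a block $I$ of consecutive values of $c$, and has length $|I|/q'+O(1/q')$. Blocks with $|I|<n^{1/4}$ have negligible probability. Condition on $t$, on the block, and on the residues modulo the primes above $z$. This fixes $J$ and $J'$. By Step 3 and Lemma \ref{lem_indep} below,
\[\E\,h_qh_r=\E\big[\E_0F_J\cdot\E_0F'_{J'}\big]+O(Z^{-12}),\]
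where $\E_0$ is the mean over independent uniform residues modulo the primes up to $z$. The conditional law of $W'$ given $t$ is within $O(1/q')$ of its unconditional law. So the main term is $\lambda_1(A_q)\lambda_1(A_r)+O(1/q')$, which completes the proof.
\end{proof}

We keep the notation of Step 5. In particular, $X<n\le\exp(L^4)$ and $z\le Z^{31}$.

\begin{lem}\label{lem_indep}
Let $|J|,|J'|\le K$, and let $I$ be a block of at least $n^{1/4}$ consecutive integers. Let $\Prob_0$ be the uniform law of $(u_p,v_p)_{p\le z}$. Let $\Prob_1$ be the law obtained by choosing $c\in I$ uniformly, and then choosing the pairs independently and uniformly on the lines \eqref{line}. Then
\[\Prob_1(F_JF'_{J'}=1)=\Prob_0(F_JF'_{J'}=1)+O(Z^{-12}).\]
\end{lem}

\begin{proof}
Let $K_0=\lceil C_2L\rceil$ with a large absolute constant $C_2$, and put $y_0=2K_0$. We try to evaluate $F_J$ by asking questions about the $u_p$ with $p\mid q$ and $p\le z$. Call $p$ \emph{known} once $u_p$ has been revealed, or a question about it has been answered yes.
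\begin{itemize}
\item For $p\le y_0$, reveal $u_p$.
\item For $p>y_1$, ask for every $j\in J$ whether $u_p\equiv-j$.
\item Then play up to $K_0$ rounds. In each round, take the least $j\in J$ not killed by a known prime. If there is none, stop: $F_J=0$. Otherwise ask, for every unknown $p\in(y_0,y_1]$, whether $u_p\equiv-j$. If all answers are no, stop: $F_J=1$.
\end{itemize}
At each stage, the residue vectors consistent with the answers form a product set. During the rounds, at least $p-K_0\ge p/2$ values remain for each unknown $p\in(y_0,y_1]$. Under $\Prob_0$, the answers in a round are thus conditionally independent, and each is yes with probability at most $2/p$. Since $\prod_{L<p\le y_1}(1-2/p)\gg1$, each round ends the procedure with probability $\gg1$. For large $C_2$, the value of $F_J$ stays undecided with probability at most $Z^{-12}$.

The possible outcomes partition the residue vectors into product sets $\prod_{p\le z}\mathcal U_p$. Put $a_p=1-|\mathcal U_p|/p$. Let $\kappa_p$ equal $1$, $2K_0/p$ or $K/p$ according as $p\le y_0$, $y_0<p\le y_1$ or $p>y_1$. Then $a_p\le\kappa_p+\one_{p\text{ known}}$. A union bound over the rounds in which the primes become known shows that all $p\mid d$ are known with probability at most $\prod_{p\mid d}\kappa_p$. Hence
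\begin{equation}\label{known}
\E_0\prod_{p\mid d}a_p\le\prod_{p\mid d}2\kappa_p.
\end{equation}
Running the same procedure for $F'_{J'}$ gives sets $\mathcal U'_p$ and numbers $a'_p$, which are independent of the former under $\Prob_0$.

For a cell $\mathcal C=\prod_p(\mathcal U_p\times\mathcal U'_p)$, we have
\[\frac{\Prob_1(\mathcal C)}{\Prob_0(\mathcal C)}=\frac1{|I|}\sum_{c\in I}\prod_{p\le z}w_p(c),\]
where $w_p/p$ is the distribution of $r'u_p-q'v_p\bmod p$ for $(u_p,v_p)$ uniform on $\mathcal U_p\times\mathcal U'_p$. Let $\beta_p$ be the mean of $\max\{w_p-1,0\}$, which is the total variation distance of this distribution from the uniform one. If $p\mid n$, then $\beta_p$ is $a_p$ or $a'_p$, according as $p\mid q'$ or $p\mid r'$. If $p\nmid n$, the difference from the uniform distribution is a convolution of two signed measures of $\ell^1$-norms $2a_p$ and $2a'_p$, so $\beta_p\le2a_pa'_p$.

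Apply Lemma \ref{lem_sieve} below with $T=n^{1/16}\ge z$ and $\eta=400\ell^2/\log L\le1/2$. Summing over the cells and using \eqref{known}, we obtain
\begin{equation}\label{tv}
\sum_{\mathcal C}\max\{\Prob_0(\mathcal C)-\Prob_1(\mathcal C),0\}\le3T^{-\eta}\prod_{p\le z}(1+16p^\eta\kappa_p^2)\prod_{p\mid n}(1+4p^\eta\kappa_p).
\end{equation}
The primes above $y_1$ contribute $O(1)$ to these products, because $y_1=K^8$ and $\omega(n)\le K$. For $p\le y_1$ we have $p^\eta\ll_\ell1$. So the logarithm of the two products is
\[\ll_\ell\frac L{\log L}+L\sum_{p\mid n,\ p>L}\frac1p\le\frac L{\log L}\Big(1+\sum_{p\mid n,\ p>L}\frac{\log p}p\Big)\ll\frac L{\log L}\log\frac{\log n}L.\]
In the last step, the primes above $\log n$ contribute at most $1$ to the sum, and Mertens' theorem handles the others. Since $(\log n)/L\ge\ell^{-2}\log L\to\infty$, this bound is $o(\log n/\log L)$. On the other hand, $T^{-\eta}=\exp(-25\ell^2\log n/\log L)$. As $n>X$, the right-hand side of \eqref{tv} is at most $Z^{-24}$ for large $Z$.

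Thus $\Prob_0$ and $\Prob_1$ differ by at most $Z^{-24}$ on every union of cells. The event $F_JF'_{J'}=1$ lies between two such unions that differ only in undecided cells. These cells have $\Prob_0$-measure at most $2Z^{-12}$, and the lemma follows.
\end{proof}

It remains to prove the following weighted lower bound sieve of Brun's type.

\begin{lem}\label{lem_sieve}
Let $2\le z\le T$ and $0<\eta\le1$. For $p\le z$, let $w_p:\Z\to[0,\infty)$ have period $p$ and mean $1$, and let $\beta_p$ be the mean of $\max\{w_p-1,0\}$. For any block $I$ of at least $T^4$ consecutive integers,
\[\frac1{|I|}\sum_{c\in I}\prod_{p\le z}w_p(c)\ge1-3T^{-\eta}\prod_{p\le z}(1+2p^\eta\beta_p).\]
\end{lem}

\begin{proof}
Write $w_p-1=g_p^+-g_p^-$ as the difference of its positive and negative parts. Both have mean $\beta_p$, and $0\le g_p^-\le1$. Extend $g^\pm$ and $\beta$ multiplicatively in the index. Below, $d$ and $e$ run over coprime squarefree products of primes up to $z$. We have
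\[\prod_pw_p\ge\sum_{d\le T}g_d^+\prod_{p\nmid d}(1-g_p^-)\ge\sum_{d\le T}g_d^+\Big(\sum_{e\le T}\mu(e)g_e^--\sum_{T<e\le Tz}g_e^-\Big).\]
For the second inequality, iterate the identity $\prod_p(1-g_p^-)=1-\sum_pg_p^-\prod_{p'<p}(1-g_{p'}^-)$, and stop as soon as the product of the chosen primes exceeds $T$.

Each $g_d^+g_e^-$ is non-negative, with period $de\le T^3$ and mean $\beta_{de}$. So its average over $I$ differs from $\beta_{de}$ by at most $\beta_{de}/T$. The complete sum $\sum_{d,e}\mu(e)\beta_{de}$ equals $1$. Hence the average of $\prod_pw_p$ is at least
\[1-2\sum_{de>T}\beta_{de}-\frac1T\sum_{d,e}\beta_{de}\ge1-3T^{-\eta}\sum_{d,e}(de)^\eta\beta_{de}.\]
The last sum is the product in the statement.
\end{proof}

\subsection{Proof of Corollaries \ref{cor_box} and \ref{cor_forms}, and sharpness of the exponent}\label{sec_cor}

\begin{proof}[Proof of Corollary \ref{cor_box}]
Apply Theorem \ref{thm_gen} with $U_q=\prod_i[0,\psi_i(q)]$. Since $\psi_i\le1/2$, we have $\lambda_k(A_q)=\prod_i2\rho_q\psi_i(q)$.
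\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_forms}]
Take a finite set of indices with total measure $\Psi$. Group the vectors as $\mathbf q_j=\pm q\mathbf w$, where $q\in\N$ and $\mathbf w$ runs over the primitive vectors up to sign. Then $\|\mathbf q_j\cdot\mathbf x_i\|'=\|q(\mathbf w\cdot\mathbf x_i)\|'$, and the $q$ within one group are distinct. The points $(\mathbf w\cdot\mathbf x_i)_{i\le k}\bmod1$ are uniform, and they are pairwise independent for different $\mathbf w$ by the orthogonality of characters. So the variances of the groups add up. If the groups have total measures $\Psi_{\mathbf w}$, Proposition \ref{prop_var} bounds the variance by
\[\ll_{k,\eps}\sum_{\mathbf w}\Psi_{\mathbf w}(2+\Psi_{\mathbf w})^\eps\le\Psi(2+\Psi)^\eps.\]
Now argue as in Section \ref{sec_deduce}, or use the Borel--Cantelli lemma if $\Psi(Q)$ is bounded.
\end{proof}

Finally, we show that \eqref{asymp} fails with $\eps=0$ for the sets \eqref{mult}. Let $\psi(q)=1/2$ for $q=q_j:=2^{j^2}$, and $\psi(q)=0$ otherwise. Then $0<\lambda_k(A_2)<1$, and $\alpha\in A_{q_j}$ exactly when $q_j\alpha/2\bmod1$ lies in $A_2$. Truncate each coordinate of this point to $j$ binary digits. This changes the event on a set of measure $O_k(2^{-j})$, so almost surely it matters for only finitely many $j$. The truncated events depend on disjoint blocks of digits of $\alpha$, and hence are independent. By Kolmogorov's law of the iterated logarithm, almost every $\alpha$ satisfies
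\[\limsup_{Q\to\infty}\frac{|N(Q,\alpha)-\Psi(Q)|}{\sqrt{\Psi(Q)\log\log\Psi(Q)}}>0.\]

\end{document}
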